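\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\concept}[1]{\textbf{\emph{#1}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\qin}{q_{\mathit{in}}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\Eloise}{\'Elo\"ise\xspace}
\newcommand{\Abelard}{Ab\'elard\xspace}

\title{The Exact Complexity of Emptiness for Alternating Tree Automata with Qualitative Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

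\begin{document}
\maketitle

\begin{abstract}
An alternating automaton with qualitative semantics accepts an infinite binary tree if the existential player can win the acceptance game with probability one, the branch being drawn at random. Berthon et al.\ showed that emptiness is ExpTime-complete for the B\"uchi condition and undecidable for the co-B\"uchi condition. We determine the exact complexity for every parity condition, both for universal and for alternating automata.

For the co-B\"uchi condition, emptiness is $\Pi^0_3$-complete, and hence strictly harder than for probabilistic word automata. It remains $\Pi^0_3$-complete for universal automata with any number of priorities, and for alternating automata with priorities $1,2,3,4$.

For alternating automata with priorities $0,1,2,3$, emptiness leaves the arithmetical hierarchy and is $\Pi^1_1$-complete. Further priorities do not make it harder. As consequences, emptiness of alternating non-zero automata is $\Pi^1_1$-hard, and there is a non-empty automaton for which the existential player needs infinite memory on every accepted tree.
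\end{abstract}

\section{Introduction}

The difficulty of the emptiness problem for automata on infinite trees depends on three choices.

The first is \emph{who resolves the transitions}. In an alternating automaton the states are shared between \Eloise, who wants the tree to be accepted, and her opponent \Abelard. Non-deterministic and universal automata are the cases where all states belong to \Eloise and to \Abelard, respectively.

The second is \emph{how many branches have to be accepting}. Classically all of them do. The qualitative semantics of Carayol, Haddad, and Serre~\cite{CHS14} tolerates a set of rejecting branches of measure zero.

The third is the \emph{condition on a single branch}. We use parity conditions, under which the largest priority seen infinitely often has to be even. They are classified by their index, the interval $[i,j]$ of available priorities. The B\"uchi condition has index $[1,2]$ and the co-B\"uchi condition has index $[0,1]$.

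\medskip
For the qualitative semantics, Berthon, Fijalkow, Filiot, Guha, Maubert, Murano, Pinault, Pinchinat, Rubin, and Serre~\cite{BF21} located the border of decidability. Emptiness is ExpTime-complete for alternating B\"uchi automata and undecidable for universal co-B\"uchi automata. This leaves a wide gap on the undecidable side. Their reduction starts from a problem in $\Sigma^0_2$, whereas the definition of acceptance only places emptiness in $\Pi^1_2$. In this paper we close the gap for every index.

\subsection*{Contributions}

Adding $2$ to all priorities changes nothing, and a single priority gives a trivial automaton. The following theorem therefore covers all cases.

\begin{theorem}\label{thm:main}
The emptiness problem for tree automata with qualitative semantics is complete for the following classes.
\begin{center}
\begin{tabular}{l|c|c|c}
index & $[1,2]$ & $[0,1]$, $[0,2]$, $[1,3]$, $[1,4]$ & $[0,j]$ for $j\ge3$, $[1,j]$ for $j\ge5$\\ \hline
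universal & \textup{ExpTime} & $\Pi^0_3$ & $\Pi^0_3$\\
alternating & \textup{ExpTime} & $\Pi^0_3$ & $\Pi^1_1$
\end{tabular}
\end{center}
The last column also applies when the index is part of the input.
\end{theorem}

The column $[1,2]$ is the result of~\cite{BF21}. The other two columns are proved here.

Both upper bounds come from a convergence result for acceptance games (Theorem~\ref{thm:conv}). On an infinite arena, solving a stochastic game by fixed-point iteration may take transfinitely many steps. An acceptance game, however, has boundedly many vertices at each node of the tree. Using a submartingale argument, we deduce that a suitable iteration converges in $\omega$ steps for each priority, and in a strong metric. This gives membership in $\Pi^1_1$ (Theorem~\ref{thm:upper-an}). For the co-B\"uchi condition it also shows that a non-empty language contains a tree governed by a single integer bound. Such trees can be assembled from finite pieces, which gives membership in $\Pi^0_3$ (Theorem~\ref{thm:upper-ar}).

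Both lower bounds (Theorems~\ref{thm:lower-ar} and~\ref{thm:lower-an}) come from one construction. A finite-state random procedure selects a sequence of messages from the input. Simple tests force all but finitely many of them to belong to a prescribed recursively enumerable set. The two players then play a small game on each selected message. \Abelard never needs to know the future of the input, and this is what makes the construction sound on trees.

\subsection*{Related Work}

Emptiness is decidable for non-deterministic parity automata with qualitative semantics~\cite{CHS14}. The alternating model was introduced by Fijalkow, Pinchinat, and Serre~\cite{FPS13} and studied further in~\cite{BF21}, the work closest to ours. We take two ideas from it. One is to cut an acceptance game into finite slices by compactness. The other is to simulate a coin by letting \Abelard swap the states sent to the two children.

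The reduction in~\cite{BF21} is from emptiness of probabilistic co-B\"uchi word automata with almost-sure semantics. This is the universality problem for probabilistic B\"uchi automata with positive semantics. It was proved undecidable by Baier, Gr\"o\ss er, and Bertrand~\cite{BGB12}, and $\Sigma^0_2$-complete, for rational probabilities, by Chadha, Sistla, and Viswanathan~\cite{CSV11}. No reduction from it can thus give more than $\Sigma^0_2$-hardness. The upper bound in~\cite{CSV11} concatenates finite words with summable errors, and Section~\ref{sec:pieces} adapts this idea to trees and games. High undecidability is known for satisfiability of the logic PCTL~\cite{CK25}, which has numerical thresholds on probabilities. The automata considered here have no such thresholds.

Countable stochastic games with Borel objectives have a value~\cite{Martin98,MS98}, so the new content of Theorem~\ref{thm:conv} is the way in which the value is approached. It is a probabilistic counterpart of the ranking argument of Kupferman and Vardi for runs of bounded width~\cite{KV01}. We also use the reset strategies of Gimbert and Horn~\cite{GH10}, which Kiefer, Mayr, Shirmohammadi, and Wojtczak~\cite{KMSW17} extended to countable games.

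Several ingredients of our lower bounds are classical. Testing the equality of two morphic images through a squared difference belongs to the early theory of probabilistic automata (see~\cite{Paz71}). The simulation of signed matrices by probabilities is due to Turakainen~\cite{Tur69}. The amplification of a small bias by repetition appears in~\cite{Fre81,CL89,GO10}. Detecting unboundedness by picking a sparse subsequence was used by Boja\'nczyk, Kelmendi, and Skrzypczak~\cite{BKS19} for MSO with the path-measure quantifier.

\subsection*{Organisation of the Paper}

Section~\ref{sec:prelim} defines the automata and the games. Section~\ref{sec:an} proves the convergence result and the $\Pi^1_1$ upper bound, and Section~\ref{sec:ar} proves the $\Pi^0_3$ upper bound. Section~\ref{sec:lower} gives the matching lower bounds, and Section~\ref{sec:cor} draws some consequences.

\section{Preliminaries}\label{sec:prelim}

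A \concept{node} is a word $u\in\{0,1\}^*$, its depth is $|u|$, and the root is $\epsilon$. A \concept{$\Sigma$-tree} is a map $t:\{0,1\}^*\to\Sigma$. A \concept{branch} is a word $\beta\in\{0,1\}^\omega$, and $\beta|N$ is its prefix of length $N$. Branches carry the coin-flipping measure $\mu$.

We use optional stopping, L\'evy's zero-one law and the Borel--Cantelli lemmas~\cite{Wil91}. The conditional Borel--Cantelli lemma reads as follows. If $(\mathcal F_k)$ is a filtration and $E_k\in\mathcal F_k$, then almost surely, infinitely many $E_k$ occur if and only if $\sum_k P(E_k\mid\mathcal F_{k-1})=\infty$.

Completeness refers to many-one reductions. We need three standard facts~\cite{Rog67}.
\begin{itemize}
\item Every $\Sigma^0_3$ set has the form $\{e \mid W_{e,n}\text{ is infinite for some }n\}$, for uniformly recursively enumerable sets $W_{e,n}\subseteq\N$.
\item Every $\Sigma^1_1$ set of integers has the form $\{e\mid T_e\text{ has an infinite path}\}$, for uniformly decidable prefix-closed sets $T_e\subseteq\N^*$.
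\item The $\Sigma^1_1$ relations include the arithmetical ones. They are effectively closed under conjunction, both quantifiers over integers, and existential quantifiers over reals.
\end{itemize}

\subsection{Alternating Parity Automata on Infinite Trees with Qualitative Semantics}

An \concept{alternating automaton} over a finite alphabet $\Sigma$ is a tuple $\A=(Q,\qin,Q_E,Q_A,\Delta,c)$. The finite set of states $Q$ is partitioned into $Q_E$ and $Q_A$, the initial state is $\qin$, and $c:Q\to\N$ assigns priorities. The relation $\Delta\subseteq Q\times\Sigma\times Q\times Q$ contains at least one transition for each state and letter. The automaton has \concept{index} $[i,j]$ if all priorities lie in this interval. It is \concept{universal} if $Q_E=\emptyset$.

The \concept{acceptance game} on a tree $t$ has vertices $(q,u)$ and starts in $(\qin,\epsilon)$. At $(q,u)$, \Eloise if $q\in Q_E$ and \Abelard otherwise picks a transition $(q,t(u),q_0,q_1)$. A fair coin then gives a direction $i$, and the play moves to $(q_i,ui)$. \Eloise wins if the largest priority seen infinitely often is even.

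Strategies are pure and may depend on the whole history. Once both are fixed, the play up to depth $N$ is a function of $\beta|N$. The language $L(\A)$ consists of the trees on which \Eloise has an \concept{almost-surely winning} strategy, that is, one that wins with probability $1$ against every strategy of \Abelard. The \concept{emptiness problem} is the following.

\begin{center}\fbox{\begin{tabular}{rl}
\textbf{INPUT:} & An alphabet $\Sigma$ and an alternating automaton $\A$ over $\Sigma$\\
\textbf{QUESTION:} & Is $L(\A)=\emptyset$?
\end{tabular}}\end{center}

\subsection{Tree Games}

We need games in which a play may also stop. A \concept{tree game} $\G$ over a finite set $Q=Q_E\uplus Q_A$ has a non-empty set $S(u)\subseteq Q$ for each node $u$. Its vertices are the pairs $(q,u)$ with $q\in S(u)$. A vertex $(q,u)$ is either \concept{terminal}, with a reward in $[0,1]$, or it has a priority and a non-empty set of moves included in $S(u0)\times S(u1)$. Only finitely many priorities are used.

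Plays proceed as above and stop at terminal vertices. The \concept{payoff} of a finite play is the reward of its last vertex. The payoff of an infinite play is $1$ if it satisfies the parity condition, and $0$ otherwise. \Eloise maximises the expected payoff and \Abelard minimises it. The game \concept{has a value} if the $\sup\inf$ and the $\inf\sup$ agree from every vertex. We then write $\val(\G)$ for the resulting function on vertices.

A \concept{subarena} for $\A$ over $t$ is a family of non-empty sets $S(u)\subseteq Q$ with the following property. For every $q\in S(u)$, the pair $(q_0,q_1)$ lies in $S(u0)\times S(u1)$ for some transition $(q,t(u),q_0,q_1)$ if $q\in Q_E$, and for every such transition if $q\in Q_A$. Restricting the acceptance game to $S$ gives a tree game $\G_{t,S}$ without terminal vertices.

\begin{lemma}\label{lem:subarena}
A tree $t$ is in $L(\A)$ if and only if there is a subarena $S$ over $t$ with $\qin\in S(\epsilon)$ such that \Eloise almost-surely wins from every vertex of $\G_{t,S}$.
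\end{lemma}

\begin{proof}
A subarena does not restrict \Abelard, so the condition is sufficient. Conversely, let $t\in L(\A)$ and let $S(u)$ be the set of states $q$ such that \Eloise almost-surely wins from $(q,u)$. A history consistent with an almost-surely winning strategy has positive probability against some strategy of \Abelard. As the parity condition ignores prefixes, such a history ends in $S$. Hence every $S(u)$ is non-empty, $S$ is a subarena, and almost-surely winning strategies stay in it.
\end{proof}

The next lemma is the reset argument of~\cite{GH10,KMSW17}. We include the proof of the form that we use.

\begin{lemma}\label{lem:reset}
Let $\delta>0$. If from every vertex of $\G_{t,S}$ \Eloise has a strategy that wins with probability at least $\delta$ against every strategy of \Abelard, then she almost-surely wins from every vertex.
\end{lemma}

\begin{proof}
Fix such a strategy $\sigma_v$ for each vertex $v$. For a history $h$ from $v$ consistent with $\sigma_v$, let $\varphi(h)$ be the infimum, over the continuations of \Abelard, of the probability that $\sigma_v$ wins after $h$. Against any strategy of \Abelard, $\varphi$ is a submartingale in $[0,1]$ whose initial value is at least $\delta$. It therefore falls below $\delta/2$ with probability at most $(1-\delta)/(1-\delta/2)<1$. If it never does, the conditional probability of winning stays at least $\delta/2$. By L\'evy's zero-one law, almost all such plays are won.

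\Eloise follows $\sigma_v$, and whenever $\varphi$ falls below $\delta/2$ she starts afresh with the strategy of the current vertex. Almost surely she does so finitely often and wins in the last phase.
\end{proof}

\section{An Analytical Upper Bound for Alternating Parity Tree Automata with Qualitative Semantics}\label{sec:an}

This section proves the following bound.

\begin{theorem}\label{thm:upper-an}
The emptiness problem for alternating parity tree automata with qualitative semantics is in $\Pi^1_1$.
\end{theorem}

The task is to remove the universal quantifier over the strategies of \Abelard. In Section~\ref{sec:conv} we obtain the value of a tree game by countably many pointwise limits. In Section~\ref{sec:formula} we turn this description into a formula.

\subsection{A Convergence Result for Tree Games}\label{sec:conv}

Fix a tree game $\G$. For functions $f,g$ from its vertices to $[0,1]$, let
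\[
\|f-g\|(u)=\max_{q\in S(u)}|f(q,u)-g(q,u)|,\qquad
d(f,g)=\sup_N\ \E\big[\|f-g\|(\beta|N)\big].
\]
Convergence for $d$ implies pointwise convergence.

Suppose that the priorities of $\G$ lie in $[0,p]$ with $p\ge1$. The game $\G[f,N]$ is obtained as follows. Each vertex $v$ of priority $p$ and depth at least $N$ becomes terminal, with reward $f(v)$. The other vertices of priority $p$ receive priority $0$. The priorities of $\G[f,N]$ thus lie in $[0,p-1]$. We write $\val[f,N]$ for its value.

\begin{theorem}\label{thm:conv}
Every tree game $\G$ has a value. Suppose that its priorities lie in $[0,p]$ with $p\ge1$. Let $z_0$ be the constant $0$ if $p$ is odd, and the constant $1$ if $p$ is even. Then the pointwise limits
\[
z_{k+1}=\lim_{N\to\infty}\val[z_k,N]
\]
exist, and $d(z_k,\val(\G))$ tends to $0$.
\end{theorem}

Call $f$ \concept{harmonic} if it equals the reward at terminal vertices and if, at every other vertex, $f(q,u)$ is the maximum (for $q\in Q_E$) or the minimum (for $q\in Q_A$) of
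\[
\tfrac12 f(q_0,u0)+\tfrac12 f(q_1,u1)
\]
over the moves $(q_0,q_1)$. Since payoffs ignore prefixes, the value of a tree game is harmonic for that game. The next lemma is where the bound $|S(u)|\le|Q|$ is used.

\begin{lemma}\label{lem:harmonic}\leavevmode
\begin{enumerate}
\item[(i)] Let $f,g$ be harmonic. Then the supremum defining $d(f,g)$ is a limit. Moreover, for every node $u$ and every stopping time $T\ge|u|$, possibly infinite,
\[
\E\big[\mathbf 1_{T<\infty}\,\|f-g\|(\beta|T)\ \big|\ \beta\text{ extends }u\big]\le 2^{|u|}\,d(f,g).
\]
\item[(ii)] If $(f_k)$ is a monotone sequence of harmonic functions with pointwise limit $f$, then $f$ is harmonic and $d(f_k,f)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The harmonic equations give
\[
\|f-g\|(u)\le\tfrac12\|f-g\|(u0)+\tfrac12\|f-g\|(u1).
\]
So $\|f-g\|(\beta|N)$ is a non-negative bounded submartingale, and its expectation is non-decreasing in $N$. By optional stopping, the left-hand side of the claimed inequality is at most the limit of $\E[\|f-g\|(\beta|N)\mid\beta\text{ extends }u]$. This limit is at most $2^{|u|}d(f,g)$.

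(ii) The harmonic equations pass to pointwise limits. By monotonicity, at every node $u$,
\[
\sum_k\|f_{k+1}-f_k\|(u)\le\sum_{q\in S(u)}\sum_k|f_{k+1}(q,u)-f_k(q,u)|\le|Q|.
\]
Average a finite partial sum over the nodes of depth $N$, and let $N$ tend to infinity. By (i) this gives $\sum_k d(f_k,f_{k+1})\le|Q|$. Hence $d(f_k,f)\le\sum_{l\ge k}d(f_l,f_{l+1})$ tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
We argue by induction on $p$.

Let $p=0$. Let $h_N$ be the value of the finite-horizon game in which every non-terminal vertex of depth at least $N$ is made terminal with reward $1$. The functions $h_N$ decrease to a harmonic function $h$. \Abelard can hold the expected payoff in $\G$ to $h_N$, for any $N$. By picking maximising moves, \Eloise makes $h$ a submartingale along the play, and the payoff is at least its limit. So $\val(\G)=h$.

Let now $p\ge1$. All games $\G[f,N]$ have a value by induction. We treat the case where $p$ is odd. The even case is obtained by exchanging the players and reversing the inequalities.

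\smallskip\emph{The limits exist.} The function $\val[f,N]$ is monotone in $f$. Moreover,
\begin{equation}\label{eq:subst}
\val[f,M]=\val\big[\val[f,M],N\big]\qquad\text{for }M\ge N.
\end{equation}
Indeed, the game on the right arises from $\G[f,M]$ by making some vertices terminal, with their values as rewards. This preserves all values, since in the old game either player can follow a nearly optimal strategy of the new game, and switch at a new terminal vertex to a nearly optimal strategy of the old one.

We show by induction on $k$ that $z_k$ is defined and that $z_k\le\val[z_k,N]$ for all $N$. This is clear for $k=0$. Assume it for $k$. By~\eqref{eq:subst} and monotonicity, $\val[z_k,M]\ge\val[z_k,N]$ for $M\ge N$. So $z_{k+1}$ exists as an increasing limit, and $z_{k+1}\ge z_k$. By~\eqref{eq:subst} again, $\val[z_k,M]\le\val[z_{k+1},N]$ for $M\ge N$. Letting $M$ tend to infinity gives the claim for $k+1$.

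The function $\val[z_k,N]$ satisfies the harmonic equations of $\G$ at depths less than $N$. Hence $z_1,z_2,\dots$ are harmonic. By Lemma~\ref{lem:harmonic}(ii) they increase to a harmonic function $z$, and $d(z_k,z)\to0$. It remains to prove that $z$ is the value of $\G$.

\smallskip\emph{\Eloise can approach $z$.} We show by induction on $k$ that she can guarantee $z_k(v)-\eta$ from $v$, for every vertex $v$ and every $\eta>0$. The case $k=0$ is trivial. For $k+1$, she picks $N$ with $\val[z_k,N](v)\ge z_{k+1}(v)-\eta/3$ and plays $\eta/3$-optimally in $\G[z_k,N]$. If the play reaches a new terminal vertex $v'$, she continues with a strategy that guarantees $z_k(v')-\eta/3$. All other plays have the same payoff in both games.

\smallskip\emph{\Abelard can approach $z$.} Fix a vertex $v=(q,u)$, integers $N$ and $k\ge1$, and two strategies from $v$. The payoffs in $\G[z,N]$ and in $\G[z_k,N]$ differ only if the play reaches a new terminal vertex. The depth $T$ at which this happens is a stopping time, and the difference is at most $\|z-z_k\|(\beta|T)$. By Lemma~\ref{lem:harmonic}(i),
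\[
\val[z,N](v)\le\val[z_k,N](v)+2^{|u|}d(z,z_k)\le z(v)+2^{|u|}d(z,z_k).
\]
Letting $k$ tend to infinity, we obtain $\val[z,N]\le z$ for every $N$.

\Abelard now plays in phases, starting from $v_1=v$. In phase $i$, which starts at a vertex $v_i$ of some depth $D$, he plays $\eta2^{-i}$-optimally in $\G[z,D+1]$. Phase $i+1$ starts at the next vertex of priority $p$. Let $C_n$ be the event that there are at most $n$ phases. By induction on $n$,
\[
\E[\mathbf 1_{C_n}\cdot\text{payoff}]+\E[(1-\mathbf 1_{C_n})\,z(v_{n+1})]\le z(v)+\eta(1-2^{-n}).
\]
A play with infinitely many phases has payoff $0$, because $p$ is odd. So the expected payoff is at most $z(v)+\eta$.
\end{proof}

\subsection{Expressing Non-emptiness}\label{sec:formula}

\begin{proof}[Proof of Theorem~\ref{thm:upper-an}]
Code tree games, functions on vertices, and countable families of these by reals. We claim that for games with priorities in $[0,p]$ the relation $f=\val(\G)$ is $\Sigma^1_1$, by a formula computable from $Q$ and $p$.

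For $p=0$ the relation says that $f=\lim_N h_N$, which is arithmetical. For $p\ge1$, by Theorem~\ref{thm:conv}, it holds if and only if there are families $(z_k)$ and $(y_{k,N})$, with $z_0$ the appropriate constant, such that
\[
\forall k,N\ \ y_{k,N}=\val(\G[z_k,N]),\qquad
\forall k\ \ z_{k+1}=\lim_N y_{k,N},\qquad f=\lim_k z_k .
\]
The limits are pointwise, so the last two conditions are arithmetical. The first is $\Sigma^1_1$ by induction, as $\G[z_k,N]$ is computable from $\G$, $z_k$ and $N$. This proves the claim.

By Lemmas~\ref{lem:subarena} and~\ref{lem:reset}, $L(\A)\ne\emptyset$ if and only if there are a tree $t$ and a subarena $S$ over $t$ such that $\qin\in S(\epsilon)$ and $\val(\G_{t,S})$ is the constant $1$. This condition is $\Sigma^1_1$.
\end{proof}

\section{An Arithmetical Upper Bound for Universal Automata and for Alternating Automata of Low Index}\label{sec:ar}

\begin{theorem}\label{thm:upper-ar}
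Under the qualitative semantics, the emptiness problem is in $\Pi^0_3$ for alternating automata of index $[1,4]$ and for universal parity automata.
\end{theorem}

The main case is that of alternating co-B\"uchi automata. In Sections~\ref{sec:uniform} and~\ref{sec:pieces} we fix such an automaton $\A$, and let $F$ be its set of states of priority $1$. Section~\ref{sec:reductions} reduces the other cases to this one.

\subsection{A Uniform Bound}\label{sec:uniform}

A \concept{marked tree} consists of a tree $t$, a subarena $S$ over $t$, and a set of marked nodes that contains the root and meets every branch infinitely often. The marks cut each play of $\G_{t,S}$ into \concept{segments}: a new segment starts whenever the play arrives at a marked node. A segment is \concept{bad} if it contains a state of $F$. The marked tree is \concept{$K$-good} if, from every vertex at a marked node, \Eloise can ensure with probability at least $1/8$ that at most $K$ segments are bad.

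\begin{lemma}\label{lem:good}
If $L(\A)\ne\emptyset$, then for some $K$ there is a $K$-good marked tree with $\qin\in S(\epsilon)$.
\end{lemma}

\begin{proof}
Take $t$ and $S$ from Lemma~\ref{lem:subarena}. For each set $W$ of the form $S(u)$, fix one such node $u$, and let $\G_W$ be the part of $\G_{t,S}$ below $u$, with $u$ as its root. These are finitely many games, and each has value $1$ everywhere. By Theorem~\ref{thm:conv} with $p=1$, there is $k\ge1$ such that $d(z_k,1)\le1/8$ in all of them. Let $\eta=1/(16k)$.

\smallskip\emph{Marking $\G_W$.} Choose $0=N_0<N_1<\cdots$ such that, for all $i<k$ and all $j$,
\[
\val[z_i,N_{j+1}]\ge z_{i+1}-\eta\quad\text{at all vertices of depth less than }N_j .
\]
Mark the nodes of depths $N_0,N_1,\dots$ We claim that for $i\le k$ and every vertex $v$, \Eloise can ensure from $v$, with probability at least $z_i(v)-2i\eta$, that at most $2i$ segments are bad.

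For $i=0$ there is nothing to prove. For $i+1$, let the depth of $v$ lie in $[N_j,N_{j+1})$. \Eloise plays $\eta$-optimally in $\G_W[z_i,N_{j+2}]$. At the first visit to $F$ at depth at least $N_{j+2}$, she switches to the strategy for $i$. At most two segments are bad before the switch, or in the whole play if there is no switch. So at most $2i+2$ segments are bad with probability at least
\[
\val[z_i,N_{j+2}](v)-\eta-2i\eta\ge z_{i+1}(v)-2(i+1)\eta .
\]
This proves the claim. For $i=k$ it gives at most $2k$ bad segments with probability at least $z_k(v)-1/8$.

\smallskip\emph{Grafting.} Call a marked node $u$ of $\G_W$ \emph{weak} if $\|1-z_k\|(u)>1/2$. At the root we have $\|1-z_k\|\le1/8$, so the root is not weak. By Lemma~\ref{lem:harmonic}(i), a random branch meets a weak node with probability at most $1/4$. Let $P_W$ be the marked tree of $\G_W$, cut so that its minimal weak nodes become leaves.

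Start with $P_{S(\epsilon)}$ and repeatedly graft a copy of $P_W$ onto each leaf whose set of states is $W$. The limit is a marked tree. From a vertex at the root of a copy, \Eloise can ensure that the play stays in this copy and has at most $2k$ bad segments, with probability at least $7/8-1/8-1/4=1/2$.

Every other marked node lies inside a copy and is not weak there. From a vertex at such a node, she can ensure with probability at least $1/2-1/8=3/8$ that at most $2k$ bad segments occur within the copy. If the play leaves the copy, it arrives at the root of another one, where she uses the previous strategy. So at most $4k$ segments are bad with probability at least $3/16$, and the marked tree is $4k$-good.
\end{proof}

\subsection{Assembling a Tree from Finite Pieces}\label{sec:pieces}

Fix $K$. A \concept{profile} is a pair $(W,\pi)$ with $\emptyset\ne W\subseteq Q$ and $\pi:W\times\{0,\dots,K\}\to[0,1]$. Intuitively, $\pi(q,j)$ is the probability of having at most $j$ bad segments from state $q$. We set $\pi(q,j)=0$ for $j<0$. The profile is \concept{admissible} if $\pi(q,K)\ge1/8$ for all $q\in W$. Profiles with the same $W$ are compared in the maximum norm, and profiles with different $W$ are at distance $1$. This makes the set of profiles a compact metric space.

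A \concept{piece} is a finite binary tree whose root is an inner node and whose inner nodes have two children. Inner nodes carry letters. All nodes carry non-empty sets $S(u)\subseteq Q$, which satisfy the subarena condition at inner nodes. Each leaf $u$ also carries a profile $(S(u),\pi_u)$.

The \concept{outcome} of the piece is the profile $(S(\epsilon),\pi)$, where $\pi(q,j)$ is the value of the following finite game. The play starts in $(q,\epsilon)$ and stops when it reaches a vertex $(q',u)$ at a leaf. The payoff is $\pi_u(q',j-1)$ if $F$ was visited strictly before the leaf, and $\pi_u(q',j)$ otherwise. Changing each leaf profile by at most $\eta<1$ changes the outcome by at most $\eta$.

Let $X^K_0$ be the set of admissible profiles with rational entries. Let $X^K_{m+1}$ be the set of admissible outcomes of pieces whose leaf profiles lie in $X^K_m$. Such outcomes are rational and can be computed by backward induction. Hence $X^K_0\supseteq X^K_1\supseteq\cdots$, and these sets are recursively enumerable uniformly in $\A$, $K$ and $m$.

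\begin{proposition}\label{prop:pieces}
$L(\A)\ne\emptyset$ if and only if there is $K$ such that, for all $m$, the set $X^K_m$ contains a profile $(W,\pi)$ with $\qin\in W$. In particular, emptiness of alternating co-B\"uchi automata is in $\Pi^0_3$.
\end{proposition}

\begin{proof}
Suppose that $L(\A)\ne\emptyset$, and take a $K$-good marked tree from Lemma~\ref{lem:good}. For a marked node $u$, let $\pi^m_u(q,j)$ be the value from $(q,u)$ of the objective ``at most $j$ of the first $m$ segments are bad''. These profiles are admissible, and $\pi_u^0$ is the constant $1$. By K\"onig's lemma, the part of the tree from $u$ to the next marked nodes is finite. Label each of its leaves $u'$ with $\pi^m_{u'}$. This gives a piece with outcome $(S(u),\pi^{m+1}_u)$. By induction, $(S(u),\pi^m_u)\in X^K_m$ for all $m$ and all marked $u$, and in particular for the root.

Conversely, take $K$ as in the statement, and let $X$ be the intersection of the closures of the sets $X^K_m$. Its elements are admissible. By compactness, $X$ contains a profile $\xi_0$ whose set of states contains $\qin$. Also by compactness, for every $\eta>0$ and all large $m$, each element of $X^K_m$ is within $\eta/2$ of an element of $X$.

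It follows that for every $\xi\in X$ and $0<\eta<1$ there is a piece with leaf profiles in $X$ whose outcome is within $\eta$ of $\xi$. Indeed, take $m$ large, and a piece with leaf profiles in $X^K_m$ whose outcome is within $\eta/2$ of $\xi$. Then replace each leaf profile by an element of $X$ within $\eta/2$ of it.

We build a marked tree in generations. The root is marked, has generation $0$, and carries $\xi_0$. To a marked node of generation $i$ that carries $\xi$, attach a piece as above with $\eta=2^{-i-5}$. Its leaves are marked and have generation $i+1$. In the limit we obtain a tree $t$ and a subarena $S$ with $\qin\in S(\epsilon)$. Each marked node $u$ carries a profile $(S(u),\pi_u)\in X$.

Consider a play that starts at a marked node. \Eloise keeps a credit, which is initially $K$ and decreases by one after each bad segment. While the credit is non-negative, she plays optimally in each piece for the current state and credit. Let $(q_n,u_n)$ and $j_n$ be the vertex and the credit after $n$ segments, and let $Y_n=\pi_{u_n}(q_n,j_n)$. Then $Y_0\ge1/8$ and $\E[Y_{n+1}]\ge\E[Y_n]-2^{-n-5}$, whatever \Abelard does. Therefore, for all $n$,
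\[
P(j_n\ge0)\ge\E[Y_n]\ge\tfrac18-\tfrac1{16}=\tfrac1{16}.
\]
So with probability at least $1/16$ the credit never becomes negative, and then $F$ is visited finitely often. Every play reaches a marked node, so the same bound holds from every vertex. Lemmas~\ref{lem:reset} and~\ref{lem:subarena} give $t\in L(\A)$.
\end{proof}

\subsection{Reductions to the Co-B\"uchi Condition}\label{sec:reductions}

In the constructions below, to \emph{emit} a priority means to pass through a state of that priority. States whose priority is not specified have priority $0$.

\begin{lemma}\label{lem:univ}
From a universal parity automaton one can compute a universal co-B\"uchi automaton with the same language.
\end{lemma}

\begin{proof}
Start in a copy of the automaton in which all priorities are $0$. At any transition, \Abelard may move for good to a copy indexed by an odd priority $p$. In that copy, states of priority $p$ get priority $1$, states of smaller priority get priority $0$, and states of larger priority become accepting sinks.

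A play won by \Abelard in the new automaton projects to a play that he wins in the old one. Conversely, suppose that he wins with positive probability in the old one. Then there are an odd $p$ and $N\ge1$ such that, with positive probability, $p$ occurs infinitely often and no larger priority occurs from depth $N$ on. He moves to copy $p$ at depth $N$.
\end{proof}

\begin{lemma}\label{lem:14}
From an alternating automaton $\A$ of index $[1,4]$ one can compute an alternating co-B\"uchi automaton $\B$ such that $L(\A)=\emptyset$ if and only if $L(\B)=\emptyset$.
\end{lemma}

\begin{proof}
The input of $\B$ describes a tree $t$, sets $S(u)\subseteq Q$ and a set of marked nodes. The label of $u$ lists $t(u)$, $S(u)$, $S(u0)$, $S(u1)$, and whether $u$ is marked. Segments are defined as before. In the first transition, \Abelard chooses one of three tests.
\begin{enumerate}
\item[(a)] Check deterministically that the labels are consistent, that $S$ is a subarena over $t$, and that $\qin\in S(\epsilon)$. A violation leads to a rejecting sink.
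\item[(b)] \Abelard may wait forever, or at some point enter a state of priority $1$. This state is left, for an accepting sink, at the next marked node.
\item[(c)] \Abelard may wait forever, or at some node $u\ne\epsilon$ start a simulation of $\G_{t,S}$ from a state of his choice. If this state is not in $S(u)$, or if the simulation meets priority $4$, then $\B$ enters an accepting sink. Otherwise $\B$ emits priority $1$ after each segment whose largest priority is odd.
\end{enumerate}
Test (b) is passed if and only if almost every branch has infinitely many marks.

Suppose that $\B$ accepts an input. By test (c), from every vertex of $\G_{t,S}$ of positive depth \Eloise can ensure that, almost surely, either priority $4$ occurs or only finitely many segments have an odd largest priority. If priority $4$ does not occur, then by test (b) the largest priority seen infinitely often is almost surely $2$. After an arbitrary first move in $S$, she follows such a strategy, and starts afresh one step after each occurrence of priority $4$. This wins almost surely, so $t\in L(\A)$.

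Conversely, take $t$ and $S$ from Lemma~\ref{lem:subarena}, and an almost-surely winning strategy $\sigma_v$ from each vertex $v$. Fix $v$ and $N$. Consider the probability, under $\sigma_v$, of seeing a priority at least $2$ at some depth in $[N,N')$. It is a continuous function of the strategy of \Abelard, which ranges over a compact product of finite sets. It increases to $1$ as $N'$ tends to infinity, and by Dini's theorem it does so uniformly.

We can therefore choose $0=N_0<N_1<\cdots$ with the following property. For all $v$ of depth at most $N_j$ and all strategies of \Abelard, the probability under $\sigma_v$ of seeing only priority $1$ at depths in $[N_j,N_{j+1})$ is at most $2^{-j}$. Mark the nodes of depths $N_0,N_1,\dots$ Tests (a) and (b) are passed. In test (c), \Eloise follows $\sigma_v$ from the vertex $v$ chosen by \Abelard. By Borel--Cantelli, almost surely only finitely many segments have largest priority $1$. A winning play without priority $4$ sees priority $3$ finitely often. So test (c) is passed as well.
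\end{proof}

Theorem~\ref{thm:upper-ar} follows from Proposition~\ref{prop:pieces} and Lemmas~\ref{lem:univ} and~\ref{lem:14}.

\section{Matching Lower Bounds for Universal and Alternating Tree Automata with Qualitative Semantics}\label{sec:lower}

We now show that both upper bounds are attained.

\begin{theorem}\label{thm:lower-ar}
The emptiness problem for universal co-B\"uchi tree automata with qualitative semantics is $\Pi^0_3$-hard.
\end{theorem}

\begin{theorem}\label{thm:lower-an}
The emptiness problem for alternating tree automata of index $[0,3]$ with qualitative semantics is $\Pi^1_1$-hard.
\end{theorem}

We first pass from trees to words (Section~\ref{sec:words}), and then from words to sequences of messages taken in a recursively enumerable set (Section~\ref{sec:select}). The two reductions, in Section~\ref{sec:two}, are then short.

\subsection{From Words to Trees}\label{sec:words}

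A \concept{coin machine} is a finite-state device that reads an infinite word and performs a bounded number of steps on each letter. A step is a choice of \Eloise, a choice of \Abelard, or the toss of a fair coin. States have priorities, so each word $w$ defines a stochastic parity game with perfect information. Strategies in this game may depend on all of $w$. An \concept{online} strategy is a single strategy for all words, which depends only on the letters read so far and on the past steps.

\begin{lemma}\label{lem:transfer}
From a coin machine with priorities in $[0,p]$ one can compute an alternating automaton $\A$ of index $[0,p]$, universal if the machine gives no choice to \Eloise, with the following properties.
\begin{enumerate}
\item[(i)] If \Eloise almost-surely wins on some word, then $L(\A)\ne\emptyset$.
\item[(ii)] Suppose that there is a countable set $\mathcal T$ of online strategies of \Abelard such that, for every word and every strategy of \Eloise on it, some member of $\mathcal T$ wins with positive probability. Then $L(\A)=\emptyset$.
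\end{enumerate}
\end{lemma}

\begin{proof}
By adding dummy steps of priority $0$, we may assume that the machine performs exactly $\ell$ steps per letter, and that the first one only stores the letter. We may also assume that the state records the result of the last step.

The automaton performs one step per level, and reads only the labels at depths divisible by $\ell$. A choice that leads from $q$ to $q'$ becomes a transition that sends $q'$ to both children. Dummy steps are given to \Abelard. A coin toss that leads to $q_0$ or $q_1$ becomes, as in~\cite{BF21}, a choice of \Abelard between sending $(q_0,q_1)$ and sending $(q_1,q_0)$.

(i) Let \Eloise almost-surely win on $w$, and take a tree on which the automaton reads $w$ along every branch. She ignores the directions and follows her strategy for $w$. Fix a strategy of \Abelard on the tree. Given the past, the result of a simulated coin toss is fair, whichever transition he chooses. So the play can be generated from two independent sequences of fair bits. The first gives the results of the coin tosses, and the second gives the directions at the other steps. Once the second sequence is fixed, his strategy becomes a strategy on $w$, and loses almost surely. Hence the tree is accepted.

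(ii) Fix a tree and a strategy of \Eloise on it. Let $w_\beta$ be the word read along the branch $\beta$. Given $\beta$, the history of the acceptance game and the history of the machine determine each other. So her strategy induces a strategy $\sigma_\beta$ on $w_\beta$.

For $\tau\in\mathcal T$, let \Abelard follow $\tau$, which is possible because $\tau$ is online. At the simulated coin tosses, let him choose his transition with private fair bits. Conditionally on $\beta$, the results of these tosses are independent and fair. He therefore wins with probability
\[
\int P_{w_\beta,\sigma_\beta,\tau}(\text{\Abelard wins})\,d\mu(\beta).
\]
For every $\beta$, some $\tau\in\mathcal T$ makes the integrand positive. As $\mathcal T$ is countable, some $\tau$ makes the integral positive. By Fubini's theorem, the private bits can then be fixed so that he still wins with positive probability. Hence the tree is rejected.
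\end{proof}

A machine can read each letter as a binary block of fixed length. So the lower bounds below hold already over a two-letter alphabet.

\subsection{Selecting Messages from a Recursively Enumerable Set}\label{sec:select}

A \concept{message} is a word in $\{\la,\lb\}^*$. Let $p\ge2$. A \concept{lottery} is a finite-state procedure that reads a message and returns a priority in $[1,p]$. On each letter it may use a bounded number of coin tosses and of choices of \Eloise.

A lottery and an infinite sequence $\vec x=x_1,x_2,\dots$ of messages define a parity game $\HH(\vec x)$, played in rounds. In round $k$, \Abelard either \emph{passes} or \emph{calls}. If he passes, the round has priority $0$. If he calls, the lottery is run on $x_k$, and its result is the priority of the round. A strategy for these games is \emph{online} if in round $k$ it depends only on $x_1,\dots,x_k$ and on the play so far.

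\begin{proposition}\label{prop:select}
From a recursively enumerable set $R$ of messages and a lottery one can compute an alternating automaton $\A$ of index $[0,p]$, universal if the lottery gives no choice to \Eloise, with the following properties.
\begin{enumerate}
\item[(i)] Let $y_1,y_2,\dots\in R$ with $|y_i|\ge i$. Suppose that one online strategy of \Eloise almost-surely wins $\HH(\vec x)$ for every infinite sequence $\vec x$ that consists of finitely many copies of $y_1$ (possibly none), then finitely many copies of $y_2$, and so on. Then $L(\A)\ne\emptyset$.
\item[(ii)] Suppose that there is a countable set of online strategies of \Abelard such that, for every sequence $\vec x$ in $R$ in which no message occurs infinitely often, one of them almost-surely wins $\HH(\vec x)$ against every strategy of \Eloise. Then $L(\A)=\emptyset$.
\end{enumerate}
\end{proposition}

Each message will be preceded by a certificate of its membership in $R$. Given an auxiliary alphabet $\Gamma$, an \concept{item} is a word $\alpha=\gamma\,{\vdash}\,x\,{\dashv}$, where $\gamma\in\Gamma^*$ and $x$ is a message.

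\begin{lemma}\label{lem:check}
From $R$ one can compute an alphabet $\Gamma$, a set of \emph{valid} items, a number $\theta=2^{-r}$ with $r\in\N$, and a finite-state procedure using boundedly many fair coins per letter, called the \emph{check}, such that:
\begin{enumerate}
\item[(i)] the messages of valid items are exactly the elements of $R$;
\item[(ii)] for each $\gamma$, at most one $x$ makes $\gamma\,{\vdash}\,x\,{\dashv}$ valid;
\item[(iii)] the check succeeds on an item $\alpha$ with probability $\frac12(1-\theta^{|\alpha|}D(\alpha))$, where $D(\alpha)\in\N$ is zero if and only if $\alpha$ is valid.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an unrestricted grammar for $R$, with symbols $V\supseteq\{\la,\lb\}$ and start symbol $Z$. The letters of $\Gamma$ are $\triangleright$, a separator $/$, a letter $[s]$ for each $s\in V$, and a letter $[w\to w']$ for each rule. Define two morphisms $g$ and $h$ into $(V\cup\{/\})^*$ by
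\[
\begin{array}{c|cccccccc}
 &\triangleright&/&[s]&[w\to w']&\vdash&\la&\lb&\dashv\\ \hline
g&Z/&/&s&w'&\epsilon&\epsilon&\epsilon&\epsilon\\
h&\epsilon&/&s&w&\epsilon&\la&\lb&/
\end{array}
\]
Call $\gamma$ well formed if $\gamma=\triangleright\,d_1/\cdots d_k/$, where each $d_i$ contains exactly one rule letter and otherwise only letters $[s]$. The item $\alpha=\gamma\,{\vdash}\,x\,{\dashv}$ is valid if $\gamma$ is well formed and $g(\alpha)=h(\alpha)$. This equation reads
\[
Z/g(d_1)/\cdots/g(d_k)/\;=\;h(d_1)/\cdots/h(d_k)/x/ .
\]
It says that $d_1,\dots,d_k$ are the steps of a derivation of $x$. This gives (i) and (ii).

Identify the symbols of $V\cup\{/\}$ with the non-zero digits of some base, and let $\num(w)$ be the integer written $w$. The map $\num$ is injective. Let
\[
D(\alpha)=\big(\num(g(\alpha))-\num(h(\alpha))\big)^2+\mathbf 1_{\gamma\text{ is not well formed}} .
\]
The functions $\num\circ g$ and $\num\circ h$ are updated by an integer affine map at each letter, so they are $\mathbb Z$-rational series. Such series include the characteristic functions of regular languages, and are effectively closed under sum, difference and pointwise product~\cite{BR11}. We can therefore compute integer matrices $M_e$, one for each letter $e$, such that $D(e_1\cdots e_n)$ is the entry $(1,2)$ of $M_{e_1}\cdots M_{e_n}$ for every item $e_1\cdots e_n$. Choose $r$ such that in every row the absolute values sum to at most $2^r$.

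The check keeps an index, initially $1$, and a sign, initially positive. On letter $e$, it moves from index $i$ to index $j$ with probability $\theta|M_e(i,j)|$, and multiplies its sign by that of $M_e(i,j)$. With the remaining probability it drops its index for good. If the final index is $2$, the check succeeds exactly when the sign is negative. In all other cases it succeeds with probability $1/2$. The probability of ending in index $2$ with positive sign, minus that of ending there with negative sign, is $\theta^{|\alpha|}D(\alpha)$. This gives (iii).
\end{proof}

A \concept{block} is a word $\alpha_1\cdots\alpha_n\sharp$ made of $n\ge1$ items and a fresh letter $\sharp$. The \concept{selector} is the following finite-state procedure, which starts afresh on each block. It begins by searching. While it is searching, it does one of three things at the start of each item.
\begin{itemize}
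\item With probability $1/2$ it runs the check on the item. It keeps searching if the check succeeds, and gives up otherwise.
\item With probability $1/4$ it stops searching and makes the item its \emph{candidate}. It tosses $r$ coins on each letter of the candidate, and gives up unless all of them are heads.
\item With probability $1/4$ it gives up.
\end{itemize}
On each item after the candidate, it gives up with probability $3/4$. If it reaches $\sharp$ with a candidate and without having given up, the candidate is \concept{selected}.

\begin{lemma}\label{lem:selector}
On a block of $n$ items, the probability of selecting an invalid item is at most $4^{-n}$. On the block $\alpha^n\sharp$ with $\alpha$ valid, an item is selected with probability $4^{-n}\,n\,\theta^{|\alpha|}$.
\end{lemma}

\begin{proof}
Write $\lambda_l=\theta^{|\alpha_l|}$. The item $\alpha_l$ is selected with probability
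\[
4^{-n}\,\lambda_l\prod_{k<l}\big(1-\lambda_kD(\alpha_k)\big).
\]
This gives the second claim. Let $I$ be the set of positions of invalid items. All factors lie in $[0,1]$, and $D(\alpha_k)\ge1$ for $k\in I$. So the sum over $l\in I$ is at most
\[
4^{-n}\sum_{l\in I}\lambda_l\prod_{k\in I,\ k<l}(1-\lambda_k)
=4^{-n}\Big(1-\prod_{k\in I}(1-\lambda_k)\Big)\le4^{-n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:select}]
We apply Lemma~\ref{lem:transfer} to a coin machine in which \Abelard starts by choosing one of five tests.
\begin{enumerate}
\item[(T0)] Enter a rejecting sink if the input read so far is not a prefix of a sequence of blocks.
\item[(T1)] On each block, toss two coins per item, and emit priority $1$ if all of them are heads.
\item[(T2)] Run the selector. Emit priority $1$ on each letter, and priority $2$ at each selection.
\item[(T3)] Run the selector. Toss one further coin on each letter of the message of a candidate. Emit priority $1$ if all these coins are heads and the candidate is selected.
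\item[(T4)] Run the selector. At the letter $\vdash$ of a candidate, \Abelard passes or calls. If he calls, run the lottery on the message and store its result. Emit this result at the end of the block if the candidate is selected, and discard it otherwise.
\end{enumerate}
The selector has its own coins and is not influenced by the players. Once its coins are fixed, the sequence of selected items is fixed, and the remaining coins are still independent and fair.

\smallskip
(i) Let $\alpha_i$ be a valid item with message $y_i$, and choose $n_i$ with $n_i\theta^{|\alpha_i|}\ge2^i$. On the block $\alpha_i^{n_i}\sharp$ a selection happens with probability $s_i=4^{-n_i}n_i\theta^{|\alpha_i|}$. Let $m_i=\lceil1/s_i\rceil$, so that $1\le m_is_i\le2$, and let
\[
w=(\alpha_1^{n_1}\sharp)^{m_1}\,(\alpha_2^{n_2}\sharp)^{m_2}\cdots
\]
This word passes (T0). We have
\[
m_i4^{-n_i}\le2^{1-i},\qquad \sum_i m_is_i=\infty,\qquad m_is_i2^{-|y_i|}\le2^{1-i}.
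\]
Distinct blocks use independent coins. By the Borel--Cantelli lemmas, tests (T1), (T2) and (T3) are passed almost surely.

In (T4), \Eloise follows her online strategy. She treats the items selected so far as the past rounds, and the current candidate as the next round. She can do so because she knows $w$. Fix the coins of the selector and of the discarded lotteries. Almost surely the selected messages form a sequence $\vec x$ as in the statement, and the strategy of \Abelard then induces a strategy in $\HH(\vec x)$. So she wins almost surely, and $L(\A)\ne\emptyset$ by Lemma~\ref{lem:transfer}(i).

\smallskip
(ii) For each strategy $\rho$ in the given set and each $N\in\N$, define $\tau_{\rho,N}$ as follows. \Abelard chooses (T4), and passes until $N$ items have been selected. The items selected after that are the rounds of a game $\HH$. When he has read the part $\gamma\,{\vdash}$ of a candidate, he determines the only message $x$ that would make it valid, and does what $\rho$ prescribes if the next message is $x$. If there is no such $x$, he passes. This strategy is online. Let $\mathcal T$ consist of all $\tau_{\rho,N}$ and of the four strategies that choose (T0), (T1), (T2) and (T3).

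Fix a word $w$ and a strategy of \Eloise. If one of the first four tests fails with positive probability, we are done. So assume that they are passed almost surely. By (T0) and (T2), $w$ is an infinite sequence of blocks, and almost surely infinitely many items are selected.

By (T1) and the second Borel--Cantelli lemma, the sum of $4^{-n}$ over all blocks is finite, where $n$ is the number of items in the block. By Lemma~\ref{lem:selector}, almost surely only finitely many selected items are invalid. Likewise, by (T3), the selected messages $x_1,x_2,\dots$ almost surely satisfy $\sum_k2^{-|x_k|}<\infty$, so none of them occurs infinitely often.

Thus, for almost every outcome of the coins of the selector, there are $N$ and $\rho$ such that all selected items after the first $N$ are valid and $\rho$ almost-surely wins $\HH(x_{N+1},x_{N+2},\dots)$. Given such an outcome, $\tau_{\rho,N}$ plays exactly as $\rho$ on these items. After fixing also the coins of the discarded lotteries, the strategy of \Eloise induces a strategy in that game. So $\tau_{\rho,N}$ wins with conditional probability $1$. There are countably many pairs $(\rho,N)$, so one of them is suitable for a set of outcomes of positive measure. By Lemma~\ref{lem:transfer}(ii), $L(\A)=\emptyset$.
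\end{proof}

\subsection{The Two Reductions}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:lower-ar}]
Let $(W_n)_{n\in\N}$ be uniformly recursively enumerable, and let
\[
R=\{\lb^m\la^n\mid m\in W_n\}.
\]
The lottery tosses a coin on each $\la$. It returns $2$ if all coins are heads, and $1$ otherwise. Proposition~\ref{prop:select} gives a universal automaton $\A$ of index $[0,2]$. By Lemma~\ref{lem:univ}, it suffices to show that $L(\A)\ne\emptyset$ if and only if some $W_n$ is infinite.

Suppose that $W_n$ is infinite, and choose $y_i=\lb^{m_i}\la^n\in R$ with $m_i\ge i$. Every call returns $2$ with probability $2^{-n}$. So almost surely, either there are finitely many calls or priority $2$ occurs infinitely often. \Eloise wins in both cases, and $L(\A)\ne\emptyset$.

Suppose that every $W_n$ is finite. Consider a sequence in $R$ in which no message occurs infinitely often. Along it, the number of letters $\la$ tends to infinity. \Abelard makes his $k$-th call in the first round, after his previous call, whose message has at least $k$ letters $\la$. This strategy is online and calls infinitely often. The $k$-th call returns $2$ with probability at most $2^{-k}$. So almost surely the largest priority seen infinitely often is $1$, and $L(\A)=\emptyset$.
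\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower-an}]
Let $T\subseteq\N^*$ be decidable and prefix-closed. Encode a finite sequence in reverse order, by
\[
\langle n_1\cdots n_m\rangle=\lb\la^{n_m}\,\lb\la^{n_{m-1}}\cdots\lb\la^{n_1},
\]
and let $R$ be the set of codes of elements of $T$.

In the lottery, \Eloise may \emph{start} at one letter $\lb$ of her choice. No coin is tossed before she starts. From that letter on, one coin is tossed on every letter. The lottery is a \emph{success} if she has started and all coins on letters $\la$ are heads. A success returns $3$ if all coins on letters $\lb$ are heads too, and $2$ otherwise. In all other cases the lottery returns $1$.

On the message $\langle n_1\cdots n_m\rangle$, \Eloise therefore either abstains or picks some $j\in\{1,\dots,m\}$, and then
\begin{equation}\label{eq:lottery}
P(\text{success})=2^{-(n_1+\dots+n_j)},\qquad P(\text{result }3)=2^{-j}\,P(\text{success}).
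\end{equation}
Proposition~\ref{prop:select} gives an automaton $\A$ of index $[0,3]$. We show that $L(\A)\ne\emptyset$ if and only if $T$ has an infinite path.

\smallskip
Suppose that $n_1n_2\cdots$ is an infinite path of $T$, and let $y_i=\langle n_1\cdots n_i\rangle$. After exactly $j-1$ successes, \Eloise picks $j$ if the current sequence has length at least $j$, and abstains otherwise. This strategy is online.

Consider a sequence $\vec x$ as in Proposition~\ref{prop:select}(i). For each $j$, all but finitely many of its messages allow her to pick $j$, and then the probability of success is the constant $2^{-(n_1+\dots+n_j)}$. So almost surely, if there are infinitely many calls, there are infinitely many successes. By~\eqref{eq:lottery}, the probability that a $j$-th success occurs and returns $3$ is at most $2^{-j}$. Hence priority $3$ almost surely occurs finitely often. The largest priority seen infinitely often is thus almost surely $0$ or $2$, and $L(\A)\ne\emptyset$.

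\smallskip
Suppose now that $T$ has no infinite path. For $\nu\in\N^*$, let $\rho_\nu$ be the following online strategy. \Abelard makes his $k$-th call in the first round, after his previous call, whose sequence extends $\nu n$ for some $n\ge k$.

Consider an infinite list of elements of $T$ in which none occurs infinitely often. Call $\nu$ \emph{heavy} if infinitely many terms of the list extend it. The empty sequence is heavy, and heavy sequences belong to $T$. As $T$ has no infinite path, there is a heavy $\nu$ such that no $\nu n$ is heavy. For each $k$, only finitely many terms are equal to $\nu$ or extend some $\nu n$ with $n<k$. Hence $\rho_\nu$ calls infinitely often.

Fix a strategy of \Eloise. Let $a_k$ and $b_k$ be the probabilities, given the play before it, that the $k$-th call returns $2$ and $3$, respectively. If she abstains, then $a_k=0$. If she picks $j>|\nu|$, then $a_k\le2^{-k}$. If she picks $j\le|\nu|$, then $a_k\le2^{|\nu|}b_k$ by~\eqref{eq:lottery}. In all cases,
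\[
a_k\le2^{-k}+2^{|\nu|}b_k .
\]
By the conditional Borel--Cantelli lemma, almost surely, if priority $2$ occurs infinitely often then so does priority $3$. As there are infinitely many calls, the largest priority seen infinitely often is almost surely $1$ or $3$. There are countably many strategies $\rho_\nu$, so $L(\A)=\emptyset$ by Proposition~\ref{prop:select}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The column $[1,2]$ is proved in~\cite{BF21}. Up to adding $2$ to all priorities, each index in the middle column contains $[0,1]$ and is contained in $[1,4]$, and each index in the last column contains $[0,3]$. So the $\Pi^0_3$ entries follow from Theorems~\ref{thm:upper-ar} and~\ref{thm:lower-ar}, and the $\Pi^1_1$ entry follows from Theorems~\ref{thm:upper-an} and~\ref{thm:lower-an}.
\end{proof}

\section{Corollaries}\label{sec:cor}

\subsection{Limits on Translations and on Memory}

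Under the classical semantics, alternation can be removed effectively. Under the qualitative semantics it cannot even be reduced effectively to universal choice, since a $\Pi^1_1$-complete problem does not reduce to one in $\Pi^0_3$.

\begin{corollary}
No computable translation from alternating automata of index $[0,3]$ to universal parity automata, or to alternating automata of index $[1,4]$, preserves emptiness under the qualitative semantics.
\end{corollary}

The decidability proof in~\cite{BF21} rests on the fact that positional strategies suffice for \Eloise in B\"uchi acceptance games. For parity conditions this fails in a strong sense. Say that a strategy has \concept{finite memory} if, for some $m$, it keeps a value in $\{1,\dots,m\}$ and its moves depend only on this value and on the current vertex $(q,u)$. The update of the value may also depend on the chosen transition and direction. The dependence on the node $u$ is arbitrary.

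\begin{corollary}
There is an alternating automaton $\A$ of index $[0,3]$ such that $L(\A)\ne\emptyset$, but on no tree does \Eloise have an almost-surely winning strategy with finite memory.
\end{corollary}

\begin{proof}
A strategy with $m$ memory values, starting from the value $1$, can be described by writing a table of bounded size on each node. From $\A$ and $m$ one can compute a universal parity automaton $\A_m$ that reads a tree annotated with such tables and makes the moves of \Eloise as they prescribe. It accepts exactly when the described strategy is almost-surely winning.

By Theorem~\ref{thm:upper-ar}, the property ``$L(\A_m)\ne\emptyset$ for some $m$'' is $\Sigma^0_3$. It implies $L(\A)\ne\emptyset$. By Theorem~\ref{thm:lower-an}, the converse must fail for some $\A$ of index $[0,3]$.
\end{proof}

\subsection{High Undecidability for Alternating Tree Automata with Non-zero Semantics}

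The alternating non-zero automata of Fournier and Gimbert~\cite{FG18} have a total order on states and three sets of states $F_\forall$, $F_1$ and $F_{>0}$. \Eloise has to ensure that the largest state seen infinitely often lies in $F_\forall$ on all plays, and in $F_1$ on almost all plays. She also has to ensure that after each visit to $F_{>0}$, the play stays in $F_{>0}$ forever with positive probability. Emptiness for this model was proved undecidable in~\cite{BF21}.

\begin{corollary}
The emptiness problem for alternating tree automata with non-zero semantics is $\Pi^1_1$-hard.
\end{corollary}

\begin{proof}
Given an alternating parity automaton, order its states compatibly with their priorities. Let $F_1$ be the set of states of even priority, let $F_\forall=Q$, and let $F_{>0}=\emptyset$. The resulting non-zero automaton has the same language, so Theorem~\ref{thm:lower-an} applies.
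\end{proof}

\section*{Conclusions}

The emptiness problem for alternating tree automata with qualitative semantics has two thresholds. The first, found in~\cite{BF21}, is the loss of decidability at index $[0,1]$. We have shown that the problem is then exactly $\Pi^0_3$-complete. The second is at index $[0,3]$, where the problem becomes $\Pi^1_1$-complete. This second jump does not occur for universal automata, and there is no further one.

For alternating non-zero automata we only have the lower bound. Their sure condition is sensitive to sets of branches of measure zero, which the metric of Section~\ref{sec:conv} ignores, and we do not know whether their emptiness problem is in $\Pi^1_1$.

\begin{thebibliography}{99}

\bibitem{BGB12} C.~Baier, M.~Gr\"o\ss er, and N.~Bertrand. Probabilistic $\omega$-automata. \emph{J.~ACM} 59(1), 2012.

\bibitem{BR11} J.~Berstel and C.~Reutenauer. \emph{Noncommutative Rational Series with Applications}. Cambridge University Press, 2011.

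\bibitem{BF21} R.~Berthon, N.~Fijalkow, E.~Filiot, S.~Guha, B.~Maubert, A.~Murano, L.~Pinault, S.~Pinchinat, S.~Rubin, and O.~Serre. Alternating tree automata with qualitative semantics. \emph{ACM Trans.\ Comput.\ Logic} 22(1), 2021. arXiv:2002.03664.

\bibitem{BKS19} M.~Boja\'nczyk, E.~Kelmendi, and M.~Skrzypczak. MSO+$\nabla$ is undecidable. In \emph{LICS}, 2019.

\bibitem{CHS14} A.~Carayol, A.~Haddad, and O.~Serre. Randomization in automata on infinite trees. \emph{ACM Trans.\ Comput.\ Logic} 15(3), 2014.

\bibitem{CSV11} R.~Chadha, A.~P.~Sistla, and M.~Viswanathan. Power of randomization in automata on infinite strings. \emph{Log.\ Methods Comput.\ Sci.} 7(3), 2011. arXiv:1109.2536.

\bibitem{CK25} M.~Chodil and A.~Ku\v{c}era. The satisfiability and validity problems for probabilistic computational tree logic are highly undecidable. In \emph{ICALP}, LIPIcs 334, 2025.

\bibitem{CL89} A.~Condon and R.~J.~Lipton. On the complexity of space bounded interactive proofs. In \emph{FOCS}, 1989.

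\bibitem{FPS13} N.~Fijalkow, S.~Pinchinat, and O.~Serre. Emptiness of alternating tree automata using games with imperfect information. In \emph{FSTTCS}, LIPIcs 24, 2013.

\bibitem{FG18} P.~Fournier and H.~Gimbert. Alternating nonzero automata. In \emph{CONCUR}, LIPIcs 118, 2018.

\bibitem{Fre81} R.~Freivalds. Probabilistic two-way machines. In \emph{MFCS}, 1981.

\bibitem{GH10} H.~Gimbert and F.~Horn. Solving simple stochastic tail games. In \emph{SODA}, 2010.

\bibitem{GO10} H.~Gimbert and Y.~Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. In \emph{ICALP}, LNCS 6199, 2010.

\bibitem{KMSW17} S.~Kiefer, R.~Mayr, M.~Shirmohammadi, and D.~Wojtczak. On strong determinacy of countable stochastic games. In \emph{LICS}, 2017. arXiv:1704.05003.

\bibitem{KV01} O.~Kupferman and M.~Y.~Vardi. Weak alternating automata are not that weak. \emph{ACM Trans.\ Comput.\ Logic} 2(3), 2001.

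\bibitem{MS98} A.~Maitra and W.~Sudderth. Finitely additive stochastic games with Borel measurable payoffs. \emph{Int.\ J.\ Game Theory} 27(2), 1998.

\bibitem{Martin98} D.~A.~Martin. The determinacy of Blackwell games. \emph{J.~Symbolic Logic} 63(4), 1998.

\bibitem{Paz71} A.~Paz. \emph{Introduction to Probabilistic Automata}. Academic Press, 1971.

\bibitem{Rog67} H.~Rogers, Jr. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

\bibitem{Tur69} P.~Turakainen. Generalized automata and stochastic languages. \emph{Proc.\ Amer.\ Math.\ Soc.} 21, 1969.

\bibitem{Wil91} D.~Williams. \emph{Probability with Martingales}. Cambridge University Press, 1991.

\end{thebibliography}
\end{document}
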